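# A jackknife bias correction for sparse network models with fixed effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** I determine how sparse a network can be before inference breaks down in nonlinear dyadic models with sender and receiver fixed effects. Let $N$ be the number of agents and $d$ the order of the expected degree. The jackknife of Hughes (2022), whose theory covers $d\asymp N$, is shown to remain valid when $d\gg N^{1/3}$, and this condition is sharp. A higher-order jackknife, computed by deleting dyads at random and extrapolating, is valid in every analytic model as soon as $d/\log N\to\infty$. It has the same asymptotic variance as the uncorrected estimator. The range cannot be extended: if $d=O(\log N)$, there is an analytic link formation model in which no estimator attains a prescribed polynomial rate. When the score has only $s$ derivatives, the threshold is $N^{1/(s-1)}$, and the jackknife attains this exponent too.

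## 1 Introduction

In most economic and social networks an agent is linked to a small fraction of the others. Sparsity aggravates the incidental parameters problem in dyadic models. If each of $N$ agents has about $d$ links, the common parameter has a standard error of order $(Nd)^{-1/2}$, while estimating the fixed effects can produce a bias of order $1/d$. The two are comparable in a dense network. In a sparse one the bias dominates, and removing its leading term may not be enough.

Hughes (2022) proposed a jackknife that deletes one diagonal of the data matrix at a time. His Theorem 1 shows that it is asymptotically normal and correctly centered for a general class of M-estimators, provided that $d\asymp N$. This paper removes the density restriction and finds the range of degrees over which inference is possible. With bounded heterogeneity the results are as follows.

| Estimator | Smoothness of the score | Valid when | Sharpness |
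|---|---|---|---|
| Leave-one-out jackknife | at least 11 derivatives | $d\gg N^{1/3}$ | exact for this estimator |
| Jackknife of fixed order $K$ | analytic | $d\gg N^{1/(2K+1)}$ | exact for this estimator |
| Jackknife of order $K\ge s/2-1$ | $s$ derivatives | $d^{s-1}\gg N\log^sN$ | exponent optimal over all estimators |
| Jackknife of order $\lfloor\log N\rfloor$ | analytic | $d\gg\log N$ | optimal over all estimators |

In the dense case, Theorem 1 below gives back Hughes's theorem with ten moments in place of sixteen. The results also allow growing heterogeneity, so that they cover the sparse probit model. The main tool is an expansion of the estimator whose terms are bounded at all orders up to $\log N$ by a single counting argument.

Several other approaches are available for networks. Analytical corrections for dense networks are derived by Graham (2017) and Dzemski (2019), the latter building on Fernández-Val and Weidner (2016). Li, Shi and Zheng (2024) average a split-network jackknife over random splits. For logit models, Yan et al. (2019) and Yan, Li and Zhang (2026) let the fixed effects diverge and correct the leading bias. Graham (2017), Jochmans (2018), and Chen and Wu (2026) handle very sparse networks by eliminating the fixed effects, which requires special functional forms. I know of no earlier result that reaches logarithmic degrees for general M-estimators, or that shows this to be the limit.

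Higher-order correction is an old idea. The extrapolation used here goes back to Schucany, Gray and Owen (1971), and Dhaene and Jochmans (2015) developed it for panels. The exponent $1/3$ has a panel analogue in Hahn and Newey (2004). Bonhomme, Jochmans and Weidner (2024) and Bonhomme et al. (2026) construct estimating equations that are orthogonal to any fixed order, and Dhaene and Weidner (2023) iterate a correction in panel likelihoods. Koltchinskii (2022) and Lin et al. (2024) analyze the jackknife in other high-dimensional problems. The lower bound uses the moment-matching method of Lepski, Nemirovski and Spokoiny (1999) and Wu and Yang (2016). It complements the two-period impossibility theorem of Chamberlain (2010).

Section 2 sets out the model. Section 3 describes the estimators and their asymptotic distribution, and Section 4 shows that the conditions are sharp. All proofs are in the appendix.

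## 2 The dyadic linking model

For each ordered pair $(i,j)$ of distinct agents we observe an outcome $Y_{ij}$ and covariates $X_{ij}$. The parameters are $\beta\in\mathbb R^p$, with $p$ fixed, and the sender and receiver effects $\phi=(\alpha,\gamma)\in\mathbb R^{2N}$. All probabilities are conditional on covariates and fixed effects, and the model may change with $N$.

Two sequences describe the design. The density is $\rho\in(0,1]$, and $d=N\rho$. The number $\kappa\ge2$ bounds the heterogeneity and may grow with $N$.

Let $\ell_{ij}(\beta,\pi)=\ell(Y_{ij},X_{ij},\beta,\pi)$ be a known criterion. For weights $w_{ij}\ge0$, let $(\hat\beta_w,\hat\phi_w)$ maximize
$$
\mathcal L_w(\beta,\phi)=\frac1{Nd}\sum_{i\ne j}w_{ij}\,\ell_{ij}(\beta,\alpha_i+\gamma_j)-\frac12(\bar\alpha-\bar\gamma)^2. \tag{1}
$$
The penalty only imposes the normalization that the two sets of effects have equal means, so the maximizer does not depend on $d$. If there is no maximizer, the estimate is defined arbitrarily. The subscript $w$ is dropped when all weights equal one. The leading example is the link formation model
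$$
Y_{ij}=1\{X_{ij}'\beta+\alpha_i+\gamma_j\ge\varepsilon_{ij}\},\qquad \varepsilon_{ij}\sim F. \tag{2}
$$

Write $\bar{\mathcal L}=E\mathcal L$, and evaluate derivatives at the true parameters. Define
$$
\begin{aligned}
D_\beta\ell_{ij}&=\partial_\beta\ell_{ij}-\partial_{\beta\phi'}\bar{\mathcal L}\,(\partial_{\phi\phi'}\bar{\mathcal L})^{-1}\partial_\phi\ell_{ij},\\
W_N&=-\partial_{\beta\beta'}\bar{\mathcal L}+\partial_{\beta\phi'}\bar{\mathcal L}\,(\partial_{\phi\phi'}\bar{\mathcal L})^{-1}\partial_{\phi\beta'}\bar{\mathcal L},\\
\Omega_N&=\frac1{Nd}\sum_{i<j}\operatorname{Var}(D_\beta\ell_{ij}+D_\beta\ell_{ji}),\qquad V_N=W_N^{-1}\Omega_NW_N^{-1}.
\end{aligned}
$$

**Assumption 1.**

(i) The pairs $(Y_{ij},Y_{ji})$ are independent across dyads $\{i,j\}$.

(ii) $E\partial_\beta\ell_{ij}=0$ and $E\partial_\pi\ell_{ij}=0$. The objective (1) is concave in the full sample and in each subsample used, as it is when every $\ell_{ij}$ is concave.

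(iii) $-E\partial_{\pi^2}\ell_{ij}\ge\rho/\kappa$, and the eigenvalues of $W_N$ and $\Omega_N$ are at least $1/\kappa$.

Part (iii) is where sparsity enters: a single observation need only carry information of order $\rho$.

## 3 Jackknife bias correction

### 3.1 The leave-one-out jackknife

For $k=1,\dots,N-1$, let $\mathcal I_k=\{(i,j):j-i\equiv k \bmod N\}$. Let $\hat\beta_{(k)}$ be the estimate with weights $w^k_{ij}=\frac{N-1}{N-2}1\{(i,j)\notin\mathcal I_k\}$, and let $\hat W_{(k)}$ be the plug-in version of $W_N$ in that sample. The two estimators of Hughes (2022) are
$$
\hat\beta_J=(N-1)\hat\beta-\frac{N-2}{N-1}\sum_k\hat\beta_{(k)},\qquad
\hat\beta_{wJ}=(N-1)\hat\beta-(N-2)\Big(\sum_k\hat W_{(k)}\Big)^{-1}\sum_k\hat W_{(k)}\hat\beta_{(k)}.
$$

### 3.2 A higher-order jackknife

For $t\in[1,2]$, form a *thinned sample* by keeping each dyad independently with probability $1/t$. Kept observations receive weight $t$. Thinning divides the degree by $t$, so the bias should behave like a power series in $t/d$ with no constant term. This suggests extrapolating to $t=0$.

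Fix an order $K\ge1$, and for $k=0,\dots,K$ put
$$
t_k=1+\frac kK,\qquad \lambda_k=(-1)^k\frac{K}{K+k}\binom{2K}{K}\binom Kk .
$$
These are the Lagrange weights at zero. Hence
$$
\sum_k\lambda_kf(t_k)=f(0)\ \text{ for polynomials $f$ of degree at most }K,\qquad \sum_k|\lambda_k|\le8^K. \tag{3}
$$
For each $k$, draw $R$ independent thinned samples at level $t_k$, and let $\hat\beta_{k,1},\dots,\hat\beta_{k,R}$ be the resulting estimates. The jackknife of order $K$ is
$$
\hat\beta^{[K]}=\sum_{k=0}^K\lambda_k\,\frac1R\sum_{r=1}^R\hat\beta_{k,r}.
$$
It requires only a routine that maximizes (1).

### 3.3 Asymptotic analysis for the common parameters

The regularity condition comes in a finite version, for integers $s\ge2$, and an analytic version. In both, $M_{ij}$ is a function of $(Y_{ij},X_{ij})$.

**Assumption 2($s$).** On the cube of half-width $1/\kappa$ around $(\beta_0,\alpha_{0i}+\gamma_{0j})$, the function $\ell_{ij}$ has continuous partial derivatives of orders $1,\dots,s+1$, bounded by $M_{ij}$. Moreover $EM_{ij}^k\le k!\,\kappa^k\rho$ for $1\le k\le2s$.

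**Assumption 2($\infty$).** The gradient of $\ell_{ij}$ extends holomorphically to the closed complex polydisc of radius $1/\kappa$ around the same point, where it is bounded by $M_{ij}$. Moreover $EM_{ij}^k\le k!\,\kappa^k\rho$ for all $k\ge1$.

By Cauchy's estimates, the analytic version implies every finite version, with $\kappa$ replaced by a power of $\kappa$.

Let $\hat V=\hat W^{-1}\hat\Omega\hat W^{-1}$ be the full-sample plug-in estimator, where $\hat\Omega$ uses outer products of the dyad scores. Call an estimator $\tilde\beta$ *valid* if
$$
\sqrt{Nd}\,V_N^{-1/2}(\tilde\beta-\beta_0)\overset{d}{\to}\mathcal N(0,I)\qquad\text{and}\qquad V_N^{-1/2}\hat VV_N^{-1/2}\overset{p}{\to}I.
$$
The standard errors, taken from $\hat V/(Nd)$, do not depend on $\rho$ or $\kappa$. In both theorems, $c$ is a sufficiently large constant that depends only on $p$ and $s$.

**Theorem 1 (Leave-one-out jackknife).** *Let Assumptions 1 and 2($s$) hold, and suppose that*
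$$
\kappa^cN/d^3\to0,\qquad \kappa^cN^3(\log N)^s/d^{s-1}\to0 .
$$
*Then $\hat\beta_J$ and $\hat\beta_{wJ}$ are valid.*

*Proof.* See Appendix B.2.

For $s\ge11$ the first condition implies the second. Theorem 1 of Hughes (2022) corresponds to $\rho=1$, constant $\kappa$ and $s=5$. As in his proof, concavity is understood to hold in the leave-out samples as well.

**Theorem 2 (Higher-order jackknife).** *Let Assumption 1 hold. Let $1\le K\le\log N$, $R\le N^6$ and $R/(64^K\kappa^c)\to\infty$. Suppose that one of the following holds:*

*(a) Assumption 2($\infty$) holds and $d/(\kappa^c\log N)\to\infty$;*

*(b) Assumption 2($s$) holds, $K$ is fixed, and $\kappa^cN(\log N)^s/d^{s-1}\to0$.*

*Then $\hat\beta^{[K]}$ is valid provided that*
$$
\sqrt{Nd}\,(\kappa^cK/d)^{K+1}\to0. \tag{4}
$$
*In particular, with $K=\lfloor\log N\rfloor$ and $R=N^6$, Assumption 1 and condition (a) alone imply validity.*

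*Proof.* See Appendix B.1.

For fixed $K$ and bounded $\kappa$, condition (4) says that $d\gg N^{1/(2K+1)}$, and $R$ may diverge arbitrarily slowly. In a correctly specified likelihood with independent observations $V_N=W_N^{-1}$, so the correction has no first-order cost in variance.

**Example: Sparse logit and probit.** Consider maximum likelihood in (2), with independent errors, bounded $X_{ij}$ and $\beta_0$, and $1/N\le\rho\le1/2$. Let $\alpha_{0i}+\gamma_{0j}=F^{-1}(\rho)+O(1)$ uniformly. Suppose also that $\min_{a,b}N^{-2}\sum_{i\ne j}(X_{ij}'u-a_i-b_j)^2$ is bounded away from zero over unit vectors $u$.

For the logit, one may take $M_{ij}$ proportional to $Y_{ij}+\rho$, and $\kappa$ is constant. Theorem 2 then applies when $d\gg\log N$.

For the probit, let $m=1+|\Phi^{-1}(\rho)|=O(\sqrt{\log N})$. At the true index $\Phi'/\Phi=O(m)$. On a complex disc whose radius is a small multiple of $1/m$, the moduli of $\Phi'$, $\Phi$ and $1-\Phi$ therefore change by bounded factors, and $M_{ij}=O(mY_{ij}+\Phi')$. The link probabilities, densities and information weights all equal $\rho e^{O(m)}$. Hence $\kappa=e^{O(m)}$, and Theorem 2 applies when $d\ge\exp(A\sqrt{\log N})$ for a large constant $A$.

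## 4 Limits to bias correction

### 4.1 Sharpness of the jackknife conditions

Let the $U_{ij}$ be standard normal, and observe $U_{ij}$ only when $O_{ij}=1$, where $O_{ij}\sim\text{Bernoulli}(\rho)$. All these variables are independent. Take
$$
\ell_{ij}=O_{ij}\big\{\log\beta-\tfrac12(\beta U_{ij}-\pi)^2\big\},\qquad\beta_0=1,\quad\phi_0=0. \tag{5}
$$
This is the Gaussian two-way model, parametrized by the inverse standard deviation $\beta>0$. Assumptions 1 and 2($\infty$) hold with constant $\kappa$, and $V_N\to1/2$.

**Proposition 1.** *In model (5), let $d/\log N\to\infty$.*

*(i) If $d=O(N^{1/3})$, then $\sqrt{Nd}(\hat\beta_J-1-b_N)\overset{d}{\to}\mathcal N(0,\frac12)$ for a sequence $b_N$ with $d^2b_N\to-3/2$.*

*(ii) If $K$ is fixed, $R\to\infty$ and $R\le N^6$, then $\sqrt{Nd}(\hat\beta^{[K]}-1-b_N)\overset{d}{\to}\mathcal N(0,\frac12)$ for a sequence $b_N$ such that $d^{K+1}b_N$ has a finite nonzero limit.*

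*Proof.* See Appendix C.1.

Thus $\hat\beta_J$ is not valid when $d=O(N^{1/3})$, and $\hat\beta^{[K]}$ is not valid when $d=O(N^{1/(2K+1)})$.

### 4.2 A lower bound for all estimators

Consider (2) with independent errors, known $F$, and the homophily indicator $X_{ij}=1\{i-j\text{ is even}\}$. Let $\Theta_N$ consist of the parameters with $\beta\in[\frac12,\frac32]$ and $|\alpha_i+\gamma_j-\log\rho|\le2$ for all $i,j$. The assumptions are to be checked for the concave criterion
$$
\ell_{ij}=Y_{ij}u-\int_{-\infty}^uF,\qquad u=X_{ij}\beta+\pi.
$$
Say that a rate $r_N$ is *unattainable* if
$$
\liminf_{N\to\infty}\ \inf_{\tilde\beta}\ \sup_{\Theta_N}P(|\tilde\beta-\beta|\ge r_N)\ge\tfrac12,
$$
where the infimum is over all estimators.

**Theorem 3 (Lower bound).**

*(i) Let $A,\eta>0$. There is a distribution $F$, not depending on $N$, with the following properties. Whenever $\rho\to0$, Assumptions 1 and 2($\infty$) hold on $\Theta_N$ with constant $\kappa$ for large $N$. If $1\le d\le A\log N$, the rate $N^{-\eta}$ is unattainable.*

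*(ii) Let $s\ge2$ and $d=N^\delta$ with $0<\delta<1/(s-1)$. There are a distribution $F$, not depending on $N$, and an $\eta>0$, such that Assumptions 1 and 2($s$) hold on $\Theta_N$ with constant $\kappa$ for large $N$, and the rate $N^\eta(Nd)^{-1/2}$ is unattainable.*

*Proof.* See Appendix C.2.

Among sequences with $d\ge1$, the condition $d/\log N\to\infty$ is therefore necessary and sufficient for valid inference in all analytic models with bounded heterogeneity. Part (ii) shows that no fixed number of derivatives can replace analyticity.

## 5 Conclusion

The leave-one-out network jackknife is valid down to degrees of order $N^{1/3}$. Raising its order extends the range to $\log N$, and no method can go further across the class of analytic models.

Some questions remain. The lower bound concerns the worst case in the class, and particular models such as the logit permit sparser networks. Under finite smoothness the exponent is sharp, but the logarithmic factor has not been optimized. I have not treated average effects, nor the choice of $K$ and $R$ in finite samples.

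## A Asymptotic expansions

### Notation

The letter $C$ denotes a power of $\kappa$ whose exponent depends only on $p$ and $s$ and may change from line to line. The constant $c$ in the theorems is chosen large relative to these exponents. Put
$$
L=\lceil\log N\rceil,\qquad \tau=(d/L)^{1/2}.
$$
Let $J=s$ under Assumption 2($s$), and $J=L$ under Assumption 2($\infty$). The hypotheses of either theorem imply
$$
C/\tau\to0,\qquad \sqrt{Nd}\,(C/\tau)^J\to0. \tag{A.1}
$$
A term is *negligible* if it is $o_p(C^{-1}(Nd)^{-1/2})$.

Let $\theta=(\beta,\phi)-(\beta_0,\phi_0)$. Give coordinate $a$ the weight $\omega_a=1$ if it belongs to $\beta$, and $\omega_a=1/N$ otherwise. Inner products, adjoints, and the norms $\|\cdot\|=\|\cdot\|_2$ and $\|\cdot\|_1$ use these weights. The maximum norm is $\|\cdot\|_\infty$, so $\|\theta\|_\infty\le\sqrt N\|\theta\|$. For arrays of fixed size, $|\cdot|$ is the sum of absolute values. A vector of ones is written $\iota$.

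For an observation $e=(i,i')$, let $\bar e=(i',i)$. Let $A_e\theta\in\mathbb R^{p+1}$ stack the $\beta$-part of $\theta$ and the sum of its $\alpha_i$ and $\gamma_{i'}$ entries, and put $B_e=A_e^*/(Nd)$. Thus $B_eu$ has $\beta$-part $u_\beta/(Nd)$ and two further nonzero entries, each equal to $u_\pi/d$. Recentering $\ell_e$ at the truth, the gradient of (1) is
$$
\mathcal S_w(\theta)=\sum_ew_eB_e\nabla\ell_e(A_e\theta)-Q\theta,\qquad Q\theta=(\bar\alpha-\bar\gamma)(0,\iota,-\iota).
$$
Let $H_w(\theta)=-\partial\mathcal S_w(\theta)$ and $\bar H=EH(0)$.

For a nonnegative array $x=(x_e)$, define
$$
|x|_1=\frac1{Nd}\sum_ex_e,\qquad |x|_\infty=\frac1d\max_i\sum_{i'}(x_{ii'}+x_{i'i}).
$$
Summing over rows and columns gives
$$
\frac1{Nd}\sum_ex_e|A_ey|^r\le C|x|_\infty\|y\|_r^r\qquad(r=1,2). \tag{A.2}
$$
By Cauchy–Schwarz, $\|\sum_eB_eG_eA_e\|\le C|x|_\infty$ for any matrices with $|G_e|\le x_e$.

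I use the following form of Bernstein's inequality (Tropp 2012, Theorem 6.2). Let $X_e$ be independent, centered, self-adjoint $n\times n$ matrices with $EX_e^k\preceq\frac{k!}2r^{k-2}\Sigma_e$ for all $k\ge2$. Then, with $\sigma^2=\|\sum_e\Sigma_e\|$,
$$
P\Big(\lambda_{\max}\Big(\sum_eX_e\Big)\ge y\Big)\le n\exp\Big(-\frac{y^2/2}{\sigma^2+ry}\Big).
$$

### A.1 Preliminary bounds

I first replace the score by a holomorphic function $g_e$. Under Assumption 2($\infty$), take $g_e=\nabla\ell_e$. Under Assumption 2($s$), let $g_e^0$ be the Taylor polynomial of $\nabla\ell_e$ of degree $s-1$, and take
$$
g_e=g_e^0\,1\{M_e\le\tau\}+E[g_e^0\,1\{M_e>\tau\}].
$$
Let $\|h\|$ be the supremum of $|h|$ on the polydisc of radius $1/\kappa$, and let $\mu_e=Eg_e$. In both cases $\mu_e(0)=0$, $\mu_e'(0)=E\nabla^2\ell_e(0)$ and $\|g_e\|\le C(M_e+\rho)$. Moreover,
$$
E\|g_e\|^k\le k!\,C^k\rho\quad(1\le k\le2J),\qquad E\|g_e\|^k\le k!\,C^k\rho\,\tau^{k-2}\quad(k\ge2). \tag{A.3}
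$$

Let $\mathcal A$ be the event that $|M|_\infty\le C$, that $\max_eM_e\le C\max(\tau,L)$, and that for all $e$ and all real $u$ in the cube,
$$
|\nabla\ell_e(u)-g_e(u)|\le C(M_e|u|^J+\rho\tau^{-J}),\qquad|\nabla^2\ell_e(0)-g_e'(0)|\le C\rho\tau^{-J}. \tag{A.4}
$$

Then $P(\mathcal A)\to1$. In the finite case, $P(\max_eM_e>\tau)\le CNd\tau^{-2s}\to0$, and the expectation added to $g_e$ has norm at most $C\rho\tau^{1-2s}$. In the analytic case, the left sides of (A.4) vanish and $Ee^{M_e/(2\kappa)}\le2$. The bound on $|M|_\infty$ is Bernstein's inequality for the row and column sums of $M_e1\{M_e\le\tau\}$ in the finite case, and of $M_e$ in the analytic case.

**Lemma 1.** *We have $\bar H\succeq C^{-1}I$ and $|(\bar H^{-1})_{aa'}|\le C(1\{a=a'\}+\omega_{a'})$.*

*Proof.* Since
$$
N^{-2}\sum_{i,i'}(\alpha_i+\gamma_{i'})^2+(\bar\alpha-\bar\gamma)^2\ge\|\phi\|^2,
$$
and the terms with $i=i'$ contribute at most $2\|\phi\|^2/N$, the fixed-effect block of $\bar H$ is at least $I/(2\kappa)$ for $N\ge4$. Its Schur complement is $W_N\succeq I/\kappa$, and $\|\bar H\|\le C$. This proves the first claim.

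Write $\bar H=D-G$, where $D$ is diagonal with entries in $[1/C,C]$ and $|G_{aa'}|\le C\omega_{a'}$. Then
$$
\bar H^{-1}=D^{-1}+D^{-1}GD^{-1}+D^{-1}G\bar H^{-1}GD^{-1}.
$$
Column $a'$ of $G$ has norm at most $C\omega_{a'}$, and $\|Gy\|_\infty\le C\|y\|$. The second claim follows. ∎

In particular, the entrywise absolute value of $\bar H^{-1}$ has norm at most $C$ for both $\|\cdot\|_1$ and $\|\cdot\|_\infty$.

### A.2 The expansion and its moments

Let $\Delta_e=w_eg_e-\mu_e$. The equation
$$
\sum_eB_e(\mu_e+z\Delta_e)(A_e\theta)-Q\theta=0 \tag{A.5}
$$
has a formal power series solution $\sum_{j\ge1}z^j\theta_j(\Delta)$. Its coefficients are
$$
\theta_j(\Delta)=\sum_{e_1,\dots,e_j}T_j(\Delta_{e_1},\dots,\Delta_{e_j}),
$$
where the nonrandom multilinear maps $T_j$ are defined as follows. Let $h^{[m]}$ be the $m$th Taylor coefficient of $h$, viewed as a symmetric $m$-linear map. For functions $h_1,\dots,h_j$ attached to observations $e_1,\dots,e_j$,
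$$
\begin{aligned}
\bar H\,T_j(h_1,\dots,h_j)={}&\sum_{m\ge2}\ \sum_{j_1+\dots+j_m=j}\ \sum_fB_f\,\mu_f^{[m]}(A_fT_{j_1},\dots,A_fT_{j_m})\\
&+\sum_{m\ge0}\ \sum_{j_1+\dots+j_m=j-1}B_{e_1}h_1^{[m]}(A_{e_1}T_{j_1},\dots,A_{e_1}T_{j_m}).
\end{aligned} \tag{A.6}
$$
All $j_l$ are positive. The inner maps receive $h_1,\dots,h_j$ in order in the first line, and $h_2,\dots,h_j$ in the second. In particular $T_1(h_1)=\bar H^{-1}B_{e_1}h_1(0)$. By induction,
$$
T_j(h_1,\dots,h_j)=0\quad\text{if }h_l(0)=0\text{ for every }l. \tag{A.7}
$$
Write $\beta_j$ for the $\beta$-part of $\theta_j$.

**Lemma 2.** *There are nonnegative vectors $\Gamma_j(e_1,\dots,e_j)$ such that $|T_j|\le\Gamma_j\prod_l\|h_l\|$ in every coordinate. For nonnegative arrays $x^1,\dots,x^j$, the vector $\Gamma_j[x]=\sum\Gamma_j(e_1,\dots,e_j)x^1_{e_1}\cdots x^j_{e_j}$ satisfies*
$$
\|\Gamma_j[x]\|_\infty\le C^j\prod_l|x^l|_\infty,\qquad \|\Gamma_j[x]\|_1\le C^j|x^{l}|_1\prod_{l'\ne l}|x^{l'}|_\infty\quad\text{for each }l.
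$$

*Proof.* Cauchy's estimates give $|h^{[m]}(u_1,\dots,u_m)|\le C^m\|h\|\prod_l|u_l|$, and $\|\mu_f\|\le C\rho$. Define $\Gamma_j$ by inserting these bounds in (A.6) and replacing $\bar H^{-1}$ by its entrywise absolute value.

Each term of the resulting recursion for $\Gamma_j[x]$ involves a vector
$$
v=\sum_ex_eB_e\iota\prod_{l=1}^m|A_ey^l|,
$$
where $x$ is $x^1$ or the constant array $\rho$, and the $y^l$ are sums of lower order. By (A.2) and the form of $B_e$:

- $\|v\|_\infty\le C^{m+1}|x|_\infty\prod_l\|y^l\|_\infty$;
- $\|v\|_1$ obeys the same bound with $|x|_\infty$ replaced by $|x|_1$, or with any one $\|y^l\|_\infty$ replaced by $\|y^l\|_1$.

The constant array has $|\rho|_\infty\le2$. Let $a_j$ be the smallest constant that can replace $C^j$ in both inequalities of the lemma. The series $\sum a_jz^j$ is then majorized by the power series solution of $a=(C^2a^2+Cz)/(1-Ca)$ with $a(0)=0$. This equation is $a=Cz+(C+C^2)a^2$. The coefficients of its solution are Catalan numbers times $C^j(C+C^2)^{j-1}$, which proves the claim. ∎

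Call the sets $\mathcal I_k\cup\mathcal I_{N-k}$ *classes*. There are at most $N$ classes, each dyad lies in exactly one, and the indicator of a class has $|\cdot|_\infty\le4/d$.

**Lemma 3.** *Take one coordinate from each of $q$ copies of $\Gamma_j$, and partition their $n=jq$ argument slots into $b$ blocks. Sum the product of these coordinates over all choices of observations such that the slots of each block lie in one dyad. Then $\rho^b$ times this sum is at most $C^nd^{b-n}$. The bound gains a factor $1/N$:*

*(i) for each block that is confined to a prescribed class;*

*(ii) if two given blocks are confined to a common class;*

*(iii) if $q=2$, both coordinates belong to $\beta$, and some block meets both copies.*

*Gain (iii) can be combined with (i) or (ii).*

*Proof.* Assign a class to each block, which can be done in at most $N^b$ ways. For a given assignment, let each slot range freely over its class. Lemma 2 bounds the sum by $(C/d)^n$, and $N\rho=d$. Restrictions (i) and (ii) reduce the number of assignments.

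For (iii), fix the observations in the first copy. One slot of the second copy is then confined to a single dyad, whose indicator has $|\cdot|_1=2/(Nd)$. Apply the second bound of Lemma 2 to the second copy, and the first bound to the first copy. ∎

To compute a moment, I group the terms by the partition of the slots according to their dyads. Different blocks are independent. By multilinearity, the argument in a singleton block can be replaced by its mean. By (A.3) and Hölder's inequality, a block of size $m\le2J$ contributes at most $m!\,C^m\rho$, and a block of any size $m\ge2$ contributes at most $m!\,C^m\rho\tau^{m-2}$. The sum of $\prod(\text{block size})!$ over the partitions of $n$ slots into $b$ blocks is
$$
\binom{n-1}{b-1}\frac{n!}{b!}\le2^nn^{n-b}. \tag{A.8}
$$

**Lemma 4.** *Let $w$ be the full-sample weights, leave-out weights, or thinning weights. On $\mathcal A$, outside an event of probability $O(N^{-8})$:*

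*(i) $\|H_w(\theta)-\bar H\|\le C(\tau^{-1}+\|\theta\|_\infty)$ whenever $\|\theta\|_\infty\le1/(4\kappa)$;*

*(ii) the maximizer $\hat\theta_w$ exists and is unique, $\|\hat\theta_w\|_\infty\le C/\tau$, and*
$$
\Big\|\hat\theta_w-\sum_{j\le J}\theta_j(\Delta)\Big\|\le(C/\tau)^J.
$$

*Proof.* For full-sample and thinning weights, $E\Delta_e=0$. For the $k$th leave-out sample, $\|E\Delta_e\|\le C\rho(1\{e\in\mathcal I_k\}+1/N)$.

*Part (i).* Let $X_e=B_e\{\Delta_e'(0)-E\Delta_e'(0)\}A_e$, which is self-adjoint. Since $\|A_eA_e^*\|\le2N$, (A.3) gives, for $m\ge2$,
$$
E(\pm X_e)^m\preceq m!\,(C\tau/d)^{m-2}\,\frac{C\rho}{Nd^2}A_e^*A_e .
$$
Also $\|\sum_eA_e^*A_e\|\le CN^2$. Apply Bernstein's inequality, with $\sigma^2=C/d$ and $r=C\tau/d$, separately to the observations above and below the diagonal. It gives $\|\sum X_e\|\le C/\tau$ with the required probability.

By (A.2), the mean of $\Delta_e'(0)$ contributes at most $C/N$. The error (A.4) contributes at most $C\tau^{-J}$, and moving from $0$ to $\theta$ contributes at most $C|M|_\infty\|\theta\|_\infty$.

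*Part (ii), step 1: the coefficients.* For $j\le J$, take the even integer $q=2\lceil5L/j\rceil$, so that $10L\le jq\le12L$. Consider the $q$th moment of one coordinate of $\theta_j$.

By Lemma 3(i), each singleton block contributes $C/N\le C/\tau$. Suppose the other $n$ slots form $b$ blocks. By Lemma 3 and (A.8), such partitions together contribute at most
$$
C^n(n/d)^{n-b}\tau^{n-2b}\le(C/\tau)^n .
$$
There are at most $2^{jq}$ choices for the set of singletons, so the moment is at most $(C/\tau)^{jq}$.

After enlarging $C$, Markov's inequality shows that the coordinate exceeds $(C/\tau)^j$ in absolute value with probability at most $e^{-jq}\le N^{-10}$. A union bound gives $\|\theta_j\|_\infty\le(C/\tau)^j$ for all $j\le J$.

*Step 2: the residual.* Let $\vartheta(z)=\sum_{j\le J}z^j\theta_j$. There is a radius $r=\tau/C\ge1$ such that $\|\vartheta(z)\|_\infty\le1/(2\kappa)$ for complex $|z|\le r$.

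Let $G(z)$ be the left side of (A.5) evaluated at $\vartheta(z)$. It is holomorphic on this disc, it is bounded by $Cr$ in maximum norm on $\mathcal A$, and it vanishes to order $J+1$ at zero. The Schwarz lemma gives $\|G(1)\|_\infty\le Cr^{-J}$. Together with (A.4), this yields $\|\mathcal S_w(\vartheta(1))\|\le(C/\tau)^J$.

*Step 3: the maximizer.* By (A.1), a $\|\cdot\|$-ball of radius $(C/\tau)^J$ around $\vartheta(1)$ lies in $\{\|\theta\|_\infty\le C/\tau\}$. On that set $H_w\succeq C^{-1}I$, by part (i) and Lemma 1. If the constant in the radius is large enough, $\mathcal L_w$ is smaller on the boundary of the ball than at its center. The ball therefore contains a strict local maximizer, which by concavity is the unique global maximizer. ∎

### A.3 The linear term and the variance estimator

Let $Z_e=g_e-\mu_e$. This is the value of $\Delta_e$ in the full sample.

**Lemma 5.** *The estimator $\beta_0+\beta_1(Z)$ is valid.*

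*Proof.* Let $v$ consist of the $p$ columns of $\bar H^{-1}$ that correspond to $\beta$. By Lemma 1, $\|v\|_\infty\le C$. Partitioned inversion gives
$$
\psi_e:=(A_ev)'\nabla\ell_e(0)=W_N^{-1}D_\beta\ell_e .
$$
By (A.4), $\beta_1(Z)$ differs negligibly from $(Nd)^{-1}\sum_e\psi_e$, whose variance is $V_N/(Nd)$. We have $|\psi_e|\le CM_e$ and $\|V_N^{-1}\|\le C$. The Lyapunov ratio over dyads is thus at most $C/\sqrt{Nd}$, which gives the normal limit.

Define $\hat v$ from $H(\hat\theta)$ in the same way, and let $\hat\psi_e=(A_e\hat v)'\nabla\ell_e(A_e\hat\theta)$. Then $\hat V$ is $(Nd)^{-1}$ times the sum over dyads of the outer products of $\hat\psi_e+\hat\psi_{\bar e}$. The same expression with $\psi$ in place of $\hat\psi$ has mean $V_N$ and variance at most $C/(Nd)$.

By independence, $E\|\mathcal S(0)\|^2$ and $E\|(H(0)-\bar H)v\|^2$ are at most $C/d$. Lemma 4 gives $\|\hat\theta\|\le C\|\mathcal S(0)\|$, and (A.2) gives $\|(H(\hat\theta)-H(0))v\|\le C\|\hat\theta\|$. Since
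$$
\hat v-v=H(\hat\theta)^{-1}(\bar H-H(\hat\theta))v,
$$
both $\|\hat\theta\|$ and $\|\hat v-v\|$ are $O_p(Cd^{-1/2})$.

Finally, $|\hat\psi_e-\psi_e|\le CM_e(|A_e(\hat v-v)|+|A_e\hat\theta|)$. By (A.2),
$$
\frac1{Nd}\sum_e|\hat\psi_e-\psi_e|^2=O_p\big(C\max(\tau,L)/d\big)=O_p(C/\tau).
$$
The Cauchy–Schwarz inequality completes the proof. ∎

## B Jackknife results for the common parameter

### B.1 Proof of Theorem 2

There are at most $(L+1)N^6$ samples, so Lemma 4 holds in all of them with probability tending to one. The combined remainder is at most $8^K(C/\tau)^J$. This is negligible, because $K$ is fixed or $K\le J$. Each estimate can therefore be replaced by $\beta_0+\sum_{j\le J}\beta_j(\Delta^t)$, where $\Delta^t$ uses thinning at level $t$.

*Variance of each term.* The $\Delta^t_e$ are centered. A covariance between two terms of $\beta_j(\Delta^t)$ therefore vanishes unless the partition of the $2j$ slots has no singleton and has a block meeting both copies. Such a partition has $b\le j$ blocks. The product of the two means obeys the same block bounds as the mean of the product, since $\rho\le1$. By Lemma 3(iii) and (A.8), each coordinate satisfies
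$$
\operatorname{Var}\beta_j(\Delta^t)\le N^{-1}(Cj/d)^j\qquad(j\le J,\ 1\le t\le2). \tag{B.1}
$$
Since $Cj/d\to0$ uniformly in $j\le J$, sums of these bounds, or of their square roots, are dominated by their first terms.

*Simulation error.* Let $\Psi_j(t)=E[\beta_j(\Delta^t)\mid\text{data}]$. Replacing the averages over the $R$ draws by conditional means causes an error with variance at most $64^KC/(RNd)$, by (3) and (B.1). This is negligible. It remains to study $\sum_j\sum_k\lambda_k\Psi_j(t_k)$.

*Fluctuations.* A thinning weight has $m$th moment $t^{m-1}$ for $m\ge1$. Hence $\Psi_j$ is a polynomial in $t$ of degree at most $j-1$, and $\Psi_1=\beta_1(Z)$.

If $K<j$, then $\sum|\lambda_k|\le8^j$. If $K\ge j$, then $\sum_k\lambda_k\Psi_j(t_k)=\Psi_j(0)$, which can also be computed from formula (3) with order $j$. In either case the standard deviation of $\sum_k\lambda_k\Psi_j(t_k)$ is at most $8^jN^{-1/2}(Cj/d)^{j/2}$. The sum over $j\ge2$ is at most $CN^{-1/2}d^{-1}$, which is negligible.

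Put $\Pi_j=E\Psi_j$ and $\Pi=\sum_{j\le J}\Pi_j$. Without using (4), we have shown that
$$
\hat\beta^{[K]}-\beta_0=\beta_1(Z)+\sum_k\lambda_k\Pi(t_k)+\text{negligible}. \tag{B.2}
$$

*Bias.* First, $\Pi_j(0)=0$. To see this, expand $\beta_j(wg-\mu)$ in monomials of the dyad weights. After taking moments and setting $t=0$, only monomials in which each weight appears at most once survive. In these monomials no two factors $g_e$ come from the same dyad. Taking the expectation over the data therefore replaces $g$ by $\mu$. But $\beta_j(w\mu-\mu)=0$ for every $w$, by (A.7).

Next, split $\Pi_j$ according to the partition of its $j$ slots. A partition with $j-r$ blocks contributes a polynomial of degree at most $r$. This polynomial vanishes if there is a singleton, so we may assume $r\ge j/2$.

Let $\Pi_j^+$ collect the partitions with $r>K$. The remaining part has degree at most $K$, so (3) and $\Pi_j(0)=0$ give
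$$
\sum_k\lambda_k\Pi_j(t_k)=\sum_k\lambda_k\Pi_j^+(t_k)-\Pi_j^+(0).
$$
If $\Pi_j^+\ne0$, then $K<j$. By (3), applied with orders $K$ and $j$, the right side is at most $2\cdot8^j\max_{[1,2]}|\Pi_j^+|$ in absolute value. By Lemma 3 and (A.8), this maximum is at most $\sum_rC^j(j/d)^r$, where the sum is over $r>K$ with $j/2\le r<j$. Summing over $j$ gives
$$
\Big|\sum_k\lambda_k\Pi(t_k)\Big|\le\sum_{K<r\le J}(Cr/d)^r\le(CK/d)^{K+1}.
$$
This is negligible under (4), and Lemma 5 applies.

For the last sentence of the theorem, condition (a) implies $\kappa^c\le N$ eventually, and $64^{\log N}<N^{4.2}$. The left side of (4) is then at most $N\cdot o(1)^{\log N}$. ∎

### B.2 Proof of Theorem 1

Here $J=s$. Lemma 4 holds in all $N$ samples with probability tending to one. The combined remainder is at most $2N(C/\tau)^s$, which is negligible by the second rate condition.

Write $w_e^k=1+\delta_e^k$. Then $\delta_e^k=-1$ on $\mathcal I_k$ and $\delta_e^k=1/(N-2)$ elsewhere, and $\sum_k\delta_e^k=0$. In the $k$th sample, $\Delta_e^k=Z_e+\delta_e^kg_e$.

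For $S\subset\{1,\dots,j\}$, let $T_j^S$ be the $\beta$-part of $T_j$ with $g_{e_l}$ in the slots $l\in S$ and $Z_{e_l}$ in the others. The jackknife turns $\beta_j$ into
$$
\sum_S\sum_{e_1,\dots,e_j}c_ST_j^S,\qquad c_\emptyset=1,\qquad c_S=-\frac{N-2}{N-1}\sum_k\prod_{l\in S}\delta^k_{e_l}\quad(S\neq\emptyset).
$$
If $|S|=1$ then $c_S=0$, so the term $j=1$ equals $\beta_1(Z)$. For any distinct $l,l'\in S$,
$$
|c_S|\le C\big(1\{e_l,e_{l'}\text{ lie in one class}\}+1/N\big). \tag{B.3}
$$

In the moments below, a singleton block gives zero unless its slot lies in $S$. If it does, we may assume $|S|\ge2$, and then (B.3) and Lemma 3(ii) give an extra factor $1/N$. Partitions consisting only of singletons give zero, by (A.7).

*Variance for $j\ge2$.* Some block must meet both copies, so Lemma 3(iii) applies. Partitions with at most $2j-2$ blocks contribute $C/(Nd^2)$. Those with $2j-1$ blocks have a singleton, and contribute $C/(N^2d)$. The fluctuations are therefore negligible.

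*Mean for $j\ge3$.* Partitions with at most $j-2$ blocks contribute $C/d^2$. Those with $j-1$ blocks have a singleton, and contribute $C/(Nd)$.

*Mean for $j=2$.* By (A.7), $ET_2(g_e,g_{e'})=ET_2(Z_e,Z_{e'})$, and this vanishes unless $e'\in\{e,\bar e\}$. For $e'=e$ we have $c_{\{1,2\}}=-1$, so these terms cancel exactly.

Consider $e'=\bar e$, with $e=(i,i')$. By Lemma 1, $|A_fT_1(Z_e)|$ is at most $C\|Z_e\|/d$ if $f$ has sender $i$ or receiver $i'$, and at most $C\|Z_e\|/(Nd)$ otherwise. No observation $f$ falls in the first case for both $e$ and $\bar e$. Substituting in (A.6) bounds the $\beta$-part of $T_2(Z_e,Z_{\bar e})$ by $C\|Z_e\|\|Z_{\bar e}\|/(Nd)^2$. These terms therefore contribute $C/(Nd)$ in total.

The bias is thus at most $C/d^2$, which is negligible by the first rate condition. Lemma 5 shows that $\hat\beta_J$ is valid.

*The weighted jackknife.* Let $\tilde W$ be the average of the $\hat W_{(k)}$. By Lemma 4(i), $\|\tilde W^{-1}\|\le C$. Also,
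$$
\hat\beta_{wJ}-\hat\beta_J=-\frac{N-2}{N-1}\,\tilde W^{-1}\sum_k(\hat W_{(k)}-\tilde W)(\hat\beta_{(k)}-\hat\beta).
$$
I show that
$$
\frac1N\sum_k|\hat\beta_{(k)}-\hat\beta|^2=O_p\Big(\frac C{N^2d}\Big),\qquad\frac1N\sum_k|\hat W_{(k)}-\hat W|^2=O_p\Big(\frac C{Nd}\Big). \tag{B.4}
$$
By Cauchy–Schwarz, the difference between the estimators is then $O_p(CN^{-1/2}d^{-1})$, which is negligible.

For the first bound, every term of $\beta_j(\Delta^k)-\beta_j(Z)$ has a slot that carries a factor $|\delta_e^k|\le C(1\{e\in\mathcal I_k\}+1/N)$. In the second moment, select one such slot from each copy. If they lie in different blocks, Lemma 3(i) applies twice. If they lie in the same block, parts (i) and (iii) apply. Either way we gain $N^{-2}$. Since not all blocks are singletons, the second moment is at most $C/(N^2d)$. The remainder in Lemma 4 is of smaller order.

For the second bound, put $H=H(\hat\theta)$ and $G=\bar H^{-1}(\bar H-H)$. The operator $G$ has norm at most $C$ for $\|\cdot\|_\infty$, and at most $C/\tau$ for $\|\cdot\|$. The identity
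$$
H^{-1}=\sum_{m=0}^3G^m\bar H^{-1}+G^4H^{-1}
$$
gives $\|\hat v\|_\infty\le C+\sqrt N(C/\tau)^4\le C$, where the last step uses the first rate condition.

Let $\zeta_k=\|\sum_e|\delta_e^k|M_eB_e\iota\|$. Since $\mathcal I_k$ has one observation in each row and column, $E\zeta_k^2\le C/(Nd)$. We have $\|\mathcal S_{w^k}(\hat\theta)\|\le C\zeta_k$, so Lemma 4 gives $\|\hat\theta_{(k)}-\hat\theta\|\le C\zeta_k$. By (A.2),
$$
\|(H_{w^k}(\hat\theta_{(k)})-H)\hat v\|\le C\zeta_k .
$$
The matrices $\hat W^{-1}$ and $\hat W_{(k)}^{-1}$ are the $\beta$-blocks of the two inverse Hessians. Hence $|\hat W_{(k)}-\hat W|\le C\zeta_k$, which proves (B.4). ∎

## C Proofs of the sharpness results

In this section $\kappa$ is constant.

### C.1 Proof of Proposition 1

Let $m=\sum O_e$. Let $\mathrm{RSS}$ be the residual sum of squares from regressing the observed $U_e$ on sender and receiver dummies. Then $\hat\beta=(m/\mathrm{RSS})^{1/2}$.

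The fixed-effect block of the Hessian depends only on which observations are present. By Lemma 4(i), with probability tending to one the design matrix has rank $2N-1$ in each sample used, and its nonzero squared singular values are at least $d/C$. Conditional on such a design, $\mathrm{RSS}\sim\chi^2_{m-2N+1}$.

Put $f(x)=(1-x)^{-1/2}$. Since $m=N(N-1)\rho+O_p(\sqrt{Nd})$, the estimate $\hat\beta_t$ from one sample thinned at level $t$ satisfies
$$
\sqrt{Nd}\,\{\hat\beta_t-f(2t/d)\}\overset{d}{\to}\mathcal N(0,t/2). \tag{C.1}
$$
The case $t=1$ is the full sample.

*Part (i).* Let $m_k$ be the number of observations deleted with $\mathcal I_k$, and let $q_k$ be the resulting fall in $\mathrm{RSS}$. Conditionally, $q_k\sim\chi^2_{m_k}$. We have
$$
\hat\beta_{(k)}/\hat\beta=(1-m_k/m)^{1/2}(1-q_k/\mathrm{RSS})^{-1/2},\qquad \sum_k(m_k^2+q_k^2)/m^2=O_p(1/N).
$$
A Taylor expansion and $\sum_km_k=m$ give
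$$
\hat\beta_J=\hat\beta\Big\{1-\frac{\sum_kq_k-\mathrm{RSS}}{2\,\mathrm{RSS}}+O_p(1/N)\Big\}.
$$

The least squares deletion formula states that $q_k=\hat U_k'(I-P_{kk})^{-1}\hat U_k$. Here $\hat U_k$ and $P_{kk}$ are the residuals and the block of the hat matrix belonging to $\mathcal I_k$. Each dummy occurs at most once in $\mathcal I_k$, so $\|P_{kk}\|\le C/d$.

It follows that $\sum q_k-\mathrm{RSS}$ is a Gaussian quadratic form with mean $2N-1$ and a matrix of norm at most $C/d$. It therefore equals $2N-1+O_p(\sqrt{N/d})$. With $x=2/d$, the claim follows from (C.1), with
$$
b_N=f(x)\Big(1-\frac x{2(1-x)}\Big)-1=-\frac38x^2+O(x^3).
$$

*Part (ii).* By Lemma 4, (B.1) and Lyapunov's theorem, $\sqrt{Nd}\{\hat\beta_t-1-\Pi(t)\}$ has a centered normal limit. Comparison with (C.1) gives $\Pi(t_k)=f(2t_k/d)-1+o((Nd)^{-1/2})$.

By (B.2) and Lemma 5, we may take $b_N=\sum_k\lambda_kf(2t_k/d)-1$. The Taylor terms of $f$ up to degree $K$ cancel by (3). The next one does not, because every Taylor coefficient of $f$ is positive and $\sum_k\lambda_kt_k^{K+1}=(-1)^K\prod_kt_k\ne0$. ∎

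### C.2 Proof of Theorem 3

*The distribution.* Let $\Lambda$ be the logistic distribution function, and let $\chi(u)=e^{bu}\cos\varphi(u)$.

- For (i), take $b=\eta/2$ and $\varphi(u)=au^2$, where the constant $a$ is chosen below.
- For (ii), take $\varphi(u)=e^{-bu/s}$, where $b$ satisfies $s\delta/2<(1-\delta)b<(1+\delta)/2$. Such a $b$ exists because $\delta(s-1)<1$.

In both cases $\chi$ and $\chi'$ tend to zero as $u\to-\infty$. Choose $u_0<0$ such that $|\chi'|\le1/2$ on $(-\infty,u_0]$. Set $F(u)=\Lambda(u+\chi(u))$ there, and extend $F$ to a continuous distribution function.

Since $\rho\to0$, only the left tail matters. At the relevant indices, $F$ and $F'$ are both of exact order $\rho$. In (i), $|\chi(u+iy)|\le e^{bu/2}$ for $u<0$ and $|y|\le b/(4a)$, so $F$ is holomorphic and $O(\rho)$ on a disc of fixed radius. In (ii), the first $s$ derivatives of $\chi$ are bounded, so those of $F$ are $O(\rho)$.

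The score is $(X_{ij},1)'(Y_{ij}-F)$. Assumption 2 thus holds with $M_{ij}$ proportional to $Y_{ij}+\rho$. Assumption 1 holds because the mean squared distance from $X_{ij}$ to the additive arrays is bounded away from zero.

*Two values of $\beta$.* Let $\Upsilon$ be the minimum of $|\varphi'|$ on $[\log\rho,\log\rho+1]$. Put
$$
h=(L+3)\pi/\Upsilon,\qquad r=\min\{1,(L/d)^{1/2}\}.
$$
For large $N$,
$$
2h\le e^{-23}r. \tag{C.2}
$$
In (i) this holds once $a$ is large in terms of $A$, because $\Upsilon\ge aL$. In (ii) it holds because $\Upsilon$ is of order $N^{(1-\delta)b/s}$, which exceeds $\sqrt d$ by a power of $N$.

The interval $[\log\rho,\log\rho+h]$ contains points $v_0<\dots<v_{L+2}$ at which $\cos\varphi$ alternates between $1$ and $-1$. Define
$$
\epsilon=\tfrac12(1-e^{-b/2})\rho^b,\qquad\beta_\pm=1\pm\epsilon,\qquad G_\pm(v)=\pm\epsilon+\chi(v)-\chi(v-\beta_\pm).
$$
We have $|\chi(v_k)|=e^{bv_k}\ge\rho^b$ and $|\chi(v_k-\beta_\pm)|\le e^{-b/2}e^{bv_k}$. So $G_\pm(v_k)$ has the sign of $\chi(v_k)$, and both $G_+$ and $G_-$ have a root in every interval $(v_k,v_{k+1})$.

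For $k=0,\dots,L+1$, choose a root $u_k\in(v_k,v_{k+1})$ of $G_+$ if $k$ is even, and of $G_-$ if $k$ is odd. Put $a_k=u_k-\beta_\pm$, with the same choice of sign, and $y_k=u_k+\chi(u_k)$. The $y_k$ are strictly increasing, and $y_{L+1}-y_0\le2h$.

Set all receiver effects to zero; renormalizing the effects does not change the distribution of the data. Under the corresponding $\beta_\pm$, an agent with sender effect $a_k$ has log-odds of linking equal to $y_k$ when $X_{ij}=1$. Since $G_\pm(u_k)=0$, the log-odds equal $y_k-1$ when $X_{ij}=0$. Under both hypotheses, the agent's row therefore has law $P_{y_k}$, where $P_y$ is the product of Bernoulli laws with log-odds $y-1+X_{ij}$.

*Matching moments.* The numbers $\nu_k=\prod_{l\ne k}(y_k-y_l)^{-1}$ alternate in sign. They satisfy $\sum_k\nu_ky_k^n=0$ for $0\le n\le L$, because these sums are divided differences of order $L+1$.

Let $\nu_+$ and $\nu_-$ be the probability distributions proportional to $|\nu_k|$ on the even and odd indices, respectively. They give $y_k$ the same moments up to order $L$. Under $\beta_\pm$, draw the sender effects $a_k$ independently from $\nu_\pm$. Both priors are supported on $\Theta_N$, and the rows are independent under both mixtures.

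The vector of probabilities $P_y$ is holomorphic in $y$ on the disc $|y-y_0|\le r$. The odds $o_j=e^{y-1+X_{ij}}$ satisfy $|o_j|\le e^3\rho$ there, and
$$
|1+o_j|^2\ge(1+|o_j|)^2\{1-|o_j|(\operatorname{Im}y)^2\}.
$$
The sum of the moduli of the entries of $P_y$ is therefore
$$
\prod_j\frac{1+|o_j|}{|1+o_j|}\le\exp(e^3dr^2)\le e^{21L}.
$$

By Cauchy's estimates and (C.2), each $P_{y_k}$ lies within $2e^{21L}e^{-23(L+1)}\le N^{-2}$, in $\ell^1$ distance, of the degree-$L$ Taylor polynomial at $y_0$. This polynomial has the same mean under $\nu_+$ and $\nu_-$. The two mixture laws of a row are thus within $N^{-2}$ in total variation, and the two laws of the network are within $N^{-1}$.

The events $\{|\tilde\beta-\beta_+|<\epsilon\}$ and $\{|\tilde\beta-\beta_-|<\epsilon\}$ are disjoint. Hence, for every estimator,
$$
\sup_{\Theta_N}P(|\tilde\beta-\beta|\ge\epsilon)\ge\tfrac12(1-N^{-1}).
$$
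In (i), $\rho\ge1/N$ gives $\epsilon\ge N^{-\eta}$ for large $N$. In (ii), $\epsilon$ is of order $N^{-(1-\delta)b}$, which exceeds $(Nd)^{-1/2}=N^{-(1+\delta)/2}$ by a power of $N$. ∎
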